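\documentclass[11pt]{amsart}
\usepackage{amsthm,amssymb,amsmath}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Des}{\mathrm{Des}}
\newcommand{\des}{\mathrm{des}}
\newcommand{\maj}{\mathrm{maj}}
\newcommand{\fdes}{\mathrm{fdes}}
\newcommand{\fmaj}{\mathrm{fmajor}}
\newcommand{\NNeg}{\mathrm{NNeg}}
\newcommand{\NDes}{\mathrm{NDes}}
\newcommand{\ndes}{\mathrm{ndes}}
\newcommand{\nmaj}{\mathrm{nmajor}}
\newcommand{\NatDes}{\mathrm{NatDes}}
\newcommand{\natdes}{\mathrm{natdes}}
\newcommand{\natmaj}{\mathrm{natmaj}}
\newcommand{\nega}{\mathrm{neg}}
\newcommand{\dndes}{\mathrm{dndes}}
\newcommand{\dnmaj}{\mathrm{dnmajor}}
\newcommand{\ch}{\mathrm{ch}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

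\begin{document}

\title{Euler--Mahonian Statistics Via Geometric Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Beck and Braun used polyhedral geometry to prove three multivariate Euler--Mahonian identities for the wreath products $\Z_r\wr S_n$.
We show that all three follow formally from the identity for $S_n$, which is proved by sorting a list of integers.
In two of them the sum over colors is a product of finite geometric series that cancels against the denominator, and the third consists of every $r$th term of the second.
We also recover the bivariate specializations, the bijection between the negative and flag statistics, and the identities of types $B$ and $D$.
\end{abstract}

\maketitle

\tableofcontents


\section{Introduction}

Let $S_n$ denote the set of permutations of $[n]:=\{1,\dots,n\}$, and write $[m]_q:=1+q+\dots+q^{m-1}$.

\begin{definition}
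A \emph{descent} of $\pi\in S_n$ is an index $j\in[n-1]$ with $\pi(j)>\pi(j+1)$.
We write $\Des(\pi)$ for the set of descents, $\des(\pi)$ for their number, and $\maj(\pi)$ for their sum.
\end{definition}

The model for all Euler--Mahonian identities is the following result, which goes back to MacMahon \cite{macmahon}.

\begin{theorem}[Carlitz \cite{carlitz}]\label{thm:carlitz}
\[
\sum_{k\ge0}[k+1]_q^n\,t^k=\frac{\sum_{\pi\in S_n}t^{\des(\pi)}q^{\maj(\pi)}}{\prod_{j=0}^n(1-tq^j)}\,.
\]
\end{theorem}

Beck and Braun \cite{BB} refined this identity and its relatives by giving each of the $n$ factors on the left its own variable.
Their main result is a set of three identities for $\Z_r\wr S_n$ \cite[Theorems 5.14, 5.15 and 5.23]{BB}, collected in Theorem~\ref{thm:main} below.
These identities, or their bivariate specializations, have been approached in several ways.
\begin{itemize}
\item \emph{Polyhedral geometry.}
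The proofs in \cite{BB} triangulate a cube and match colored permutations with the integer points of half-open fundamental parallelepipeds, separately for each identity.
Davis and Sagan \cite{DS} treat a related identity geometrically.
\item \emph{Colored $P$-partitions.}
Br\"and\'en and Leander \cite[Corollary 3.6]{BL} generalize the third identity.
They sort an integer vector, divide its coordinates by $r$, and decide by cases which inequalities between the quotients are strict.
\item \emph{Colored bijections.}
Biagioli and Caselli \cite[Section 5]{BC} encode an integer vector by a colored permutation and a partition, in the manner of \cite{ABR2}.
This gives the bivariate forms of the second and third identities, for a larger family of groups.
\item \emph{Algebra.}
Braun and Olsen \cite{BO} obtain bivariate identities from Gr\"obner bases, and Moustakas \cite{moustakas} obtains them from colored quasisymmetric functions.
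\end{itemize}

Each of these approaches enumerates objects attached to a colored permutation.
The aim of this paper is to show that no such enumeration is needed.
For a fixed underlying permutation $\pi$, the sum over colors in the first two identities splits into $n$ geometric series, and after cancellation it is the term of $\pi$ in the identity for $S_n$.
The third identity is obtained from the second by keeping every $r$th coefficient.
The whole proof of the main result consists of the two one-variable lemmas of Section~\ref{sec:series}, one sorting argument, and the two paragraphs that follow Theorem~\ref{thm:main}.

The ingredients have earlier sources.
The sorting argument belongs to the theory of $P$-partitions of MacMahon and Stanley \cite{macmahon,stanley}.
We reproduce it and do not claim to improve on it; it proves the case $r=1$, which any proof of the main result must cover.
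In two variables and for $r=2$, the factorization of the numerators appears in the work of Adin, Brenti and Roichman \cite{ABR1} and of Lai and Petersen \cite{LP}.
Keeping every $r$th coefficient is the Veronese construction \cite{BS,BW}, which has been applied to univariate colored Eulerian polynomials \cite{athanasiadis,zhang}.
Our contribution is to carry out these two operations one permutation at a time with all variables present, and to observe that this proves the identities of \cite{BB} exactly as stated.

Section~\ref{sec:defs} defines the statistics, and Section~\ref{sec:series} gives the two lemmas.
Section~\ref{sec:A} treats $S_n$, and Section~\ref{sec:wreath} proves the main result and its consequences.
Sections~\ref{sec:B} and~\ref{sec:D} prove the remaining multivariate identities of \cite{BB}.
No proof below relies on a cited result.


\section{Colored permutations and descents}\label{sec:defs}

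Fix integers $n,r\ge1$ and put $R:=\{0,1,\dots,r-1\}$.
Residues modulo $r$ are taken in $R$, and $\chi(P)$ is $1$ if the statement $P$ holds and $0$ otherwise.

An element of $\Z_r\wr S_n$ is a pair $g=(\pi,c)\in S_n\times R^n$, displayed as the \emph{window} $[\pi(1)^{c_1}\cdots\pi(n)^{c_n}]$.
We call $c_j$ the \emph{color} of the letter $\pi(j)$, and we set $c_{n+1}:=0$.
(In \cite{BB} the colors are recorded as roots of unity.)
Colored letters are ordered by declaring $i^{a}<j^{b}$ when $a>b$, or when $a=b$ and $i<j$.

\begin{definition}
Let $\Des_A(g)$ be the set of $j\in[n-1]$ with $\pi(j)^{c_j}>\pi(j+1)^{c_{j+1}}$, and put
\begin{align*}
\des(g)&:=\#\Des_A(g)+\chi(c_1\ne0)\,,\\
\fdes(g)&:=r\cdot\#\Des_A(g)+c_1\,,\\
\fmaj(g)&:=r\sum_{j\in\Des_A(g)}j+\sum_{j=1}^nc_j\,.
\end{align*}
\end{definition}

\begin{definition}
The multiset $\NNeg(g^{-1})$ contains each letter $\pi(j)$ with multiplicity $(-c_j)\bmod r$; these multiplicities are the colors of the inverse of $g$.
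The multiset $\NDes(g)$ is the union of $\Des_A(g)$ and $\NNeg(g^{-1})$, with multiplicities added.
Its size is $\ndes(g)$ and the sum of its elements is $\nmaj(g)$.
\end{definition}

Sums and products over a multiset respect multiplicities.
The multivariate identities are indexed by two further notions.

\begin{definition}\label{def:a}
The \emph{color changes} of $c\in R^n$ are $a_j:=(c_j-c_{j+1})\bmod r$ for $j\in[n]$, and $\ch(c):=a_1+\dots+a_n$.
\end{definition}

The map $c\mapsto a$ is a bijection $R^n\to R^n$, with inverse $c_j=(a_j+\dots+a_n)\bmod r$.

\begin{definition}\label{def:alpha}
Let $I_{r,n}$ be the set of elements of $\Z_r\wr S_n$ whose window is increasing.
For $h\in I_{r,n}$, let $\alpha_j$ be the multiplicity of $j$ in $\NNeg(h^{-1})$.
\end{definition}

Each way of coloring the letters $1,\dots,n$ gives exactly one increasing window, so $h\mapsto\alpha$ is a bijection $I_{r,n}\to R^n$.

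\begin{example}
For $r=3$ and $g=[2^1\,3^0\,1^2]$ we have $\Des_A(g)=\{2\}$, $\fdes(g)=4$, $\fmaj(g)=9$, $\NDes(g)=\{1,2,2,2\}$ and $a=(1,1,2)$.
\end{example}


\section{A power-series perspective}\label{sec:series}

All series in this paper are formal power series in $z_0$ (or $t$) whose coefficients are polynomials in the other variables.
The first lemma introduces the colors.

\begin{lemma}\label{lem:geom}
For $d\in\{0,1\}$,
\[
\frac{y^d}{1-y}=\sum_{a\in R}\frac{y^{a+d}}{1-y^r}=\sum_{a\in R}\frac{y^{a+rd\,\chi(a=0)}}{1-y^r}\,.
\]
\end{lemma}

\begin{proof}
In each sum, the exponents in the numerators are $d,d+1,\dots,d+r-1$ in some order.
\end{proof}

The second lemma passes from $[k+1]$ to $[rk+1]$.
Define a linear operator $U$ by
\[
U\Bigl(\sum_{k\ge0}f_k\,z_0^k\Bigr):=\sum_{k\ge0}f_{rk}\,z_0^k\,.
\]

\begin{lemma}\label{lem:section}
For every integer $e\ge0$ and every power series $H$,
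\[
U\left(\frac{z_0^{e}}{1-z_0}\,H(z_0^r)\right)=\frac{z_0^{\lceil e/r\rceil}}{1-z_0}\,H(z_0)\,.
\]
\end{lemma}

\begin{proof}
By linearity we may take $H(z_0)=z_0^i$.
The coefficient of $z_0^k$ is then $\chi(rk\ge e+ri)$ on the left and $\chi(k\ge\lceil e/r\rceil+i)$ on the right, and these are equal.
\end{proof}


\section{Type $A$}\label{sec:A}

Whenever a permutation $\pi\in S_n$ is in view, we write, for $0\le j\le n$,
\[
Z_j:=z_{\pi(1)}\cdots z_{\pi(j)}\,,\qquad y_j:=z_0Z_j\,,\qquad d_j:=\chi\bigl(j\in\Des(\pi)\bigr)\,.
\]
In particular $Z_0=1$, $y_0=z_0$ and $d_0=d_n=0$.

\begin{theorem}[{\cite[Theorem 4.1]{BB}}]\label{thm:A}
\[
\sum_{k\ge0}\prod_{j=1}^n[k+1]_{z_j}\,z_0^k=\sum_{\pi\in S_n}\prod_{j=0}^n\frac{y_j^{d_j}}{1-y_j}\,.
\]
\end{theorem}

\begin{proof}
The left side is the sum of $z_0^kz_1^{m_1}\cdots z_n^{m_n}$ over all integer vectors $(k,m_1,\dots,m_n)$ with $0\le m_i\le k$.
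List the indices $i\in[n]$ by decreasing $m_i$, putting the smaller index first in a tie.
The list is $\pi$ exactly when
\[
k\ge m_{\pi(1)}\ge\dots\ge m_{\pi(n)}\ge0\,,\qquad m_{\pi(j)}>m_{\pi(j+1)}\ \text{ for }j\in\Des(\pi)\,.
\]
The successive differences $e_0,\dots,e_n$ of this chain determine it and are arbitrary integers with $e_j\ge d_j$.
In terms of them the monomial is $y_0^{e_0}\cdots y_n^{e_n}$.
Summing over each $e_j$ gives the term of $\pi$ on the right.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:carlitz}]
Put $z_0=t$ and $z_1=\dots=z_n=q$, so that $y_j=tq^j$.
\end{proof}


\section{Wreath products}\label{sec:wreath}

\subsection{Identities involving $(k+1)^n$ and $(rk+1)^n$}

There are three bivariate identities to be refined.
The first is due to Bagno \cite{bagno} and the second to Bagno and Biagioli \cite{bagnobiagioli}.
The third is found in \cite[Corollary 5.3]{BC} and \cite[Theorem 5.20]{BB}, and is a variant of an identity of Chow and Mansour \cite{CM}.

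\begin{theorem}\label{thm:biv}
With $g$ ranging over $\Z_r\wr S_n$,
\begin{align*}
\sum_{k\ge0}[k+1]_q^n\,t^k
&=\frac{\sum_g t^{\ndes(g)}q^{\nmaj(g)}}{(1-t)\prod_{j=1}^n(1-t^rq^{rj})}
=\frac{\sum_g t^{\fdes(g)}q^{\fmaj(g)}}{(1-t)\prod_{j=1}^n(1-t^rq^{rj})}\,,\\
\sum_{k\ge0}[rk+1]_q^n\,t^k
&=\frac{\sum_g t^{\des(g)}q^{\fmaj(g)}}{\prod_{j=0}^n(1-tq^{rj})}\,.
\end{align*}
\end{theorem}

\subsection{Multivariate identities}

We can now state and prove the main result.

\begin{theorem}[{Beck--Braun \cite[Theorems 5.14, 5.15 and 5.23]{BB}}]\label{thm:main}
For all $n,r\ge1$,
\begin{align}
\sum_{k\ge0}\prod_{j=1}^n[k+1]_{z_j}\,z_0^k
&=\sum_{\pi\in S_n}\sum_{h\in I_{r,n}}
\frac{\displaystyle\prod_{j\in\Des(\pi)}y_j\prod_{j\in\NNeg(h^{-1})}y_j}
{\displaystyle(1-z_0)\prod_{j=1}^n(1-y_j^r)}\,,\label{eq:neg}\\
\sum_{k\ge0}\prod_{j=1}^n[k+1]_{z_j}\,z_0^k
&=\sum_{(\pi,c)\in\Z_r\wr S_n}
\frac{\displaystyle\prod_{j=1}^ny_j^{a_j}\prod_{\substack{j\in\Des(\pi)\\ a_j=0}}y_j^r}
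{\displaystyle(1-z_0)\prod_{j=1}^n(1-y_j^r)}\,,\label{eq:flag}\\
\sum_{k\ge0}\prod_{j=1}^n[rk+1]_{z_j}\,z_0^k
&=\sum_{(\pi,c)\in\Z_r\wr S_n}
\frac{\displaystyle z_0^{\lceil\ch(c)/r\rceil}\prod_{j=1}^nZ_j^{a_j}\prod_{\substack{j\in\Des(\pi)\\ a_j=0}}z_0Z_j^r}
{\displaystyle\prod_{j=0}^n(1-z_0Z_j^r)}\,.\label{eq:des}
\end{align}
\end{theorem}

\begin{proof}
Fix $\pi$.
As $h$ and $c$ vary, the vectors $\alpha$ and $a$ each run once through $R^n$.
So the terms belonging to $\pi$ in \eqref{eq:neg} and in \eqref{eq:flag} add up, respectively, to
\[
\frac1{1-z_0}\prod_{j=1}^n\sum_{\alpha_j\in R}\frac{y_j^{\alpha_j+d_j}}{1-y_j^r}
\qquad\text{and}\qquad
\frac1{1-z_0}\prod_{j=1}^n\sum_{a_j\in R}\frac{y_j^{a_j+rd_j\chi(a_j=0)}}{1-y_j^r}\,.
\]
By Lemma~\ref{lem:geom}, both are equal to the term of $\pi$ in Theorem~\ref{thm:A}.
This proves \eqref{eq:neg} and \eqref{eq:flag}.

Now apply $U$ to \eqref{eq:flag}.
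The left side becomes that of \eqref{eq:des}.
Since $y_j=z_0Z_j$, the term of $(\pi,c)$ on the right of \eqref{eq:flag} is
\[
\frac{z_0^{\ch(c)}}{1-z_0}\,H(z_0^r)\,,\qquad\text{where}\quad
H(z_0):=\frac{\prod_{j=1}^nZ_j^{a_j}\prod_{j\in\Des(\pi),\,a_j=0}z_0Z_j^r}{\prod_{j=1}^n(1-z_0Z_j^r)}\,.
\]
By Lemma~\ref{lem:section}, $U$ sends it to the term of $(\pi,c)$ in \eqref{eq:des}.
\end{proof}

\begin{example}
Take $n=r=2$ and $\pi=21$, so that $y_1=z_0z_2$ and $y_2=z_0z_1z_2$.
The colorings $(1,0)$, $(0,0)$, $(0,1)$, $(1,1)$ give the numerators $y_1$, $y_1^2$, $y_1y_2$, $y_1^2y_2$ in \eqref{eq:flag}.
Their sum is $y_1(1+y_1)(1+y_2)$, and the last two factors cancel against the denominator.
Halving each exponent of $z_0$ and rounding up gives the numerators $z_0z_2$, $z_0z_2^2$, $z_0z_1z_2^2$, $z_0^2z_1z_2^3$ in \eqref{eq:des}.
\end{example}

\begin{remark}
Compared with \cite{BB}, this proof does without the count of parallelepiped points by determinants, the two procedures for shifting those points, and the non-unimodular cones over $[0,r]^n$.
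Compared with \cite{BL}, it does without the comparison of quotients and remainders, and it gives all three identities.
The bijection of \cite[Lemma 5.1]{BC}, weighted by all the variables, would also give \eqref{eq:flag} and \eqref{eq:des}, and the rounding in \eqref{eq:des} is already present in that paper.
That route attaches a least compatible partition to each colored permutation and must show that subtracting it from a compatible partition leaves a partition.
Here there is no such step, and descents of colored permutations have not yet been used.
\end{remark}

Colored descents enter when we specialize, through the single formula \eqref{eq:b} below.
The numbers $b_j$ in it are the successive differences of the partition $\lambda(g)$ of \cite[Section 3]{BC}, where the two sums \eqref{eq:sums} also appear.

\begin{proof}[Proof of Theorem~\ref{thm:biv}]
Put $z_0=t$ and $z_1=\dots=z_n=q$ in Theorem~\ref{thm:main}.
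The left sides and the denominators take the required form, so it remains to identify the numerators.

For $h\in I_{r,n}$ and $\pi\in S_n$, let $h\pi$ be the window whose $j$th entry is the $\pi(j)$th entry of $h$.
Every window is a rearrangement of a unique increasing one, so every $g$ equals $h\pi$ for a unique pair $(h,\pi)$.
We have $\Des_A(h\pi)=\Des(\pi)$ because $h$ is increasing, and $\NNeg((h\pi)^{-1})=\NNeg(h^{-1})$ because each letter keeps its color.
Hence the numerator in \eqref{eq:neg} becomes $\prod_{j\in\NDes(g)}tq^j=t^{\ndes(g)}q^{\nmaj(g)}$.

For $g=(\pi,c)$ and $j\in[n]$, let $b_j:=a_j+rd_j\chi(a_j=0)$ be the exponent of $y_j$ in the numerator of \eqref{eq:flag}.
Then
\begin{equation}\label{eq:b}
b_j=c_j-c_{j+1}+r\,\chi\bigl(j\in\Des_A(g)\bigr)\,.
\end{equation}
Indeed, both sides equal $c_j-c_{j+1}$ if $c_j>c_{j+1}$, both equal $c_j-c_{j+1}+r$ if $c_j<c_{j+1}$ (which forces $j<n$), and both equal $rd_j$ if $c_j=c_{j+1}$.
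Telescoping gives
\begin{equation}\label{eq:sums}
\sum_{j=1}^nb_j=\fdes(g)\,,\qquad\sum_{j=1}^njb_j=\fmaj(g)\,.
\end{equation}
So the numerator in \eqref{eq:flag} becomes $t^{\fdes(g)}q^{\fmaj(g)}$.
The numerator in \eqref{eq:des} is obtained from it by dividing the exponent of $t$ by $r$ and rounding up, and $\lceil\fdes(g)/r\rceil=\des(g)$ because $0\le c_1<r$.
\end{proof}

Matching the two sums in Lemma~\ref{lem:geom} term by term gives the bijection of \cite[Corollary 5.18]{BB} in closed form.

\begin{corollary}
For $g=h\pi$ with $h\in I_{r,n}$ and $\pi\in S_n$, let $g':=(\pi,c')$, where $c'_j$ is the residue modulo $r$ of the number of elements of $\NDes(g)$ that are at least $j$.
Then $g\mapsto g'$ is a bijection of $\Z_r\wr S_n$ with $\fdes(g')=\ndes(g)$ and $\fmaj(g')=\nmaj(g)$.
\end{corollary}

\begin{proof}
The multiplicity of $j$ in $\NDes(g)$ is $\alpha_j+d_j$, so the color changes of $c'$ are $a_j=(\alpha_j+d_j)\bmod r$.
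For fixed $\pi$, each of the maps $h\mapsto\alpha\mapsto a\mapsto c'$ is a bijection.
The number $b_j$ of $g'$ and the number $\alpha_j+d_j$ are congruent modulo $r$ and lie in $\{d_j,\dots,d_j+r-1\}$, so they are equal.
Now apply \eqref{eq:sums}.
\end{proof}


\section{Type $B$}\label{sec:B}

The case $r=2$ of Theorem~\ref{thm:main} is \cite[Corollaries 6.3 and 6.4, Theorem 6.10]{BB}.
One further type-$B$ identity in \cite{BB} uses the usual order on the integers.
It follows from the sorting argument of Section~\ref{sec:A}.

\subsection{Identities involving $(2k+1)^n$}

Regard $B_n$ as the set of integer sequences $w=(w_1,\dots,w_n)$ whose absolute values form a permutation of $[n]$, and set $w_0:=0$.
Let $\nega(w)$ count the negative entries.
Let $\NatDes(w)$ be the set of $j\in\{0,\dots,n-1\}$ with $w_j>w_{j+1}$, and write $\natdes(w)$ for its size and $\natmaj(w)$ for its sum.

\begin{theorem}[Chow--Gessel \cite{CG}]\label{thm:CG}
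\[
\sum_{k\ge0}\bigl([k+1]_q+s[k]_q\bigr)^nt^k
=\frac{\sum_{w\in B_n}s^{\nega(w)}t^{\natdes(w)}q^{\natmaj(w)}}{\prod_{j=0}^n(1-tq^j)}\,.
\]
\end{theorem}

Replacing $(q,s)$ by $(q^2,q)$ gives the version with $[2k+1]_q^n$ stated in \cite[Theorem 6.6]{BB}.

\subsection{Multivariate identities}

Take variables $x_{\pm1},\dots,x_{\pm n}$; in the notation of \cite{BB}, $x_j=z_j$ and $x_{-j}=z_{-j}^{-1}$ for $j\in[n]$.
For $w\in B_n$ and $0\le j\le n$, put $X_j:=z_0x_{w_{j+1}}\cdots x_{w_n}$.

\begin{theorem}[{\cite[Theorem 6.9]{BB}}]\label{thm:B}
\[
\sum_{k\ge0}\prod_{j=1}^n\bigl([k+1]_{x_j}+s\,x_{-j}[k]_{x_{-j}}\bigr)z_0^k
=\sum_{w\in B_n}s^{\nega(w)}\,\frac{\prod_{j\in\NatDes(w)}X_j}{\prod_{j=0}^n(1-X_j)}\,.
\]
\end{theorem}

\begin{proof}
A term on the left is specified by $k$, a set $W$ containing exactly one of $\pm j$ for each $j\in[n]$, and integers $m_i\le k$ for $i\in W$, with $m_i\ge0$ if $i>0$ and $m_i\ge1$ if $i<0$.
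The term is $z_0^k\prod_{i\in W}x_i^{m_i}$ times one factor $s$ for each negative element of $W$.
Put $m_0:=0$ and list $W\cup\{0\}$ by increasing $m_i$, putting the smaller index first in a tie.
The lower bounds on the $m_i$ say precisely that $0$ comes first.
So the list is $0,w_1,\dots,w_n$ for some $w\in B_n$, and a given ordering $w$ of $W$ arises exactly when
\[
0=m_{w_0}\le m_{w_1}\le\dots\le m_{w_n}\le k\,,\qquad m_{w_j}<m_{w_{j+1}}\ \text{ for }j\in\NatDes(w)\,.
\]
The successive differences $e_0,\dots,e_n$ of this chain are arbitrary integers with $e_j\ge\chi(j\in\NatDes(w))$, and the term is $s^{\nega(w)}X_0^{e_0}\cdots X_n^{e_n}$.
Sum over the $e_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:CG}]
Put $z_0=tq^n$ and $x_i=q^{-1}$ for all $i$.
Then $X_j=tq^j$, and the left side takes the required form because $q^k[k+1]_{1/q}=[k+1]_q$ and $q^{k-1}[k]_{1/q}=[k]_q$.
\end{proof}


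\section{Type $D$}\label{sec:D}

Let $D_n\subseteq\Z_2\wr S_n$ consist of the windows with an even number of letters of color $1$, and let $I_{2,n}^*:=I_{2,n}\cap D_n$.
For $g\in D_n$, form the multiset union of $\Des_A(g)$ and $\{j-1:j\in\NNeg(g^{-1}),\ j\ne1\}$.
Call its size $\dndes(g)$ and its sum $\dnmaj(g)$.
We state Biagioli's identity with these conventions, which are those of \cite{BB}.

\begin{theorem}[Biagioli \cite{biagioli}]\label{thm:biagioli}
\[
\sum_{k\ge0}[k+1]_q^n\,t^k
=\frac{\sum_{g\in D_n}t^{\dndes(g)}q^{\dnmaj(g)}}{(1-t)(1-tq^n)\prod_{j=1}^{n-1}(1-t^2q^{2j})}\,.
\]
\end{theorem}

Its multivariate refinement is one more cancellation.

\begin{theorem}[{\cite[Theorem 7.5]{BB}}]\label{thm:D}
\[
\sum_{k\ge0}\prod_{j=1}^n[k+1]_{z_j}\,z_0^k
=\sum_{\pi\in S_n}\sum_{h\in I_{2,n}^*}
\frac{\prod_{j\in\Des(\pi)}y_j\prod_{j\in\NNeg(h^{-1})\setminus\{1\}}y_{j-1}}
{(1-y_0)(1-y_n)\prod_{j=1}^{n-1}(1-y_j^2)}\,.
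\]
\end{theorem}

\begin{proof}
As $h$ varies, $\NNeg(h^{-1})$ runs once through the subsets of $[n]$ of even size, so $\NNeg(h^{-1})\setminus\{1\}$ runs once through all subsets of $\{2,\dots,n\}$.
The second product in the numerator therefore sums to $\prod_{j=1}^{n-1}(1+y_j)$.
Cancelling this against the denominator leaves Theorem~\ref{thm:A}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:biagioli}]
Put $z_0=t$ and $z_1=\dots=z_n=q$.
As in the proof of Theorem~\ref{thm:biv}, the window $g=h\pi$ runs once through $D_n$, with $\Des_A(g)=\Des(\pi)$ and $\NNeg(g^{-1})=\NNeg(h^{-1})$.
Hence the numerator becomes $t^{\dndes(g)}q^{\dnmaj(g)}$.
\end{proof}


\end{document}
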